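\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{con}{Condition}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\tov}{\stackrel{v}{\to}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}

\title{A short derivation of the information bound and of efficient
estimators in censored transformation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a transformation model, failure times follow a parametric regression
after an unknown change of time scale. For right-censored data, Dabrowska
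(2006) found the efficient score for the Euclidean parameter. She also showed
that the associated $Z$-estimators and one-step estimators have a normal
limit which is the same for all preliminary estimators of the transformation
in a wide class. We give short proofs of both results. The first follows
because the nuisance scores form the graph of a bounded operator. The second
follows from an exact three-term identity, in which the estimated weight
function never has to be differentiated.
\end{abstract}

\section{Introduction}

In the regression model of Cox \cite{cox}, a failure time $T$ with covariate
$Z=z$ has cumulative hazard $\Gamma(t)e^{\theta^Tz}$. Thus $T$ becomes
exponential on the unknown time scale $\Gamma$. Replacing the exponential
family by another parametric family, the core model, leads to
\begin{equation}\label{model}
\bar A(t,z)=A(\Gamma(t),\theta,z),\qquad
A(x,\theta,z)=\int_0^x\alpha(y,\theta,z)\,dy .
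\end{equation}
The proportional odds and frailty models are of this type.

For censored data, efficient estimation of $\theta$ has mostly been studied
through the nonparametric likelihood \cite{mrv,klf,zl}. The main step is
usually to invert an information operator by Fredholm theory; Mao \cite{mao}
gives a unified account. Slud and Vonta \cite{sv} use instead a modified
profile likelihood, which requires an estimate of a least favorable curve.

Dabrowska \cite{d}, building on \cite{d0}, obtained a more explicit result
in two parts. Her Proposition 2.1 is a formula for the projection onto the
orthocomplement of the nuisance tangent space. It extends the formula for
Cox's model given by Nan, Emond and Wellner \cite{new}, who draw on work of
Sasieni. Her Propositions 4.1 and 4.2 show that the sample version of this
formula yields asymptotically normal estimators, including efficient ones,
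from an essentially arbitrary $\sqrt n$-consistent estimator of $\Gamma$.
The first part is proved in \cite{d} by solving a Fredholm equation with its
resolvent and then checking orthogonality. For the second, the score is
expanded into four terms at the true parameter and its increment into seven
more. Two of these are handled by $U$-process inequalities, with details
omitted. We know of no other proof of these statements in the same generality.

We prove all three propositions by means of two observations.
\begin{itemize}
\item If a nuisance score is indexed by its conditional mean given the failure
time, the scores form the graph of a bounded operator. The projection
theorem then gives the formula, the Fredholm equation and its unique
solvability at once.
\item The estimating function is the integral of an estimated weight against
an estimated martingale. It suffices to expand the martingale. The error in
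$\Gamma$ then appears exactly twice, with opposite signs.
\end{itemize}
No resolvents or $U$-processes occur, and the second derivatives of the log
hazard assumed in \cite{d} are not needed.

The formulas and estimators below are Dabrowska's, but no result of
\cite{d0,d} is used. The description of the complement of a graph by the
adjoint operator is due to von Neumann \cite{vn}. Separating an estimated
score into an empirical process and a bias that vanishes by orthogonality is
a standard strategy \cite[Section 25.8]{vdv}, as is the use of empirical
processes for weights that are not predictable (see, e.g., \cite{nky}).

Section 2 derives the information bound and Section 3 records two special
cases. Section 4 states the results on estimation, and Section 5 proves them.
The three propositions are numbered as in \cite{d}.

\section{Information bound}

\subsection{Martingale identities}

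We observe $(X,\delta,Z)\sim P$, where $X=T\wedge T'$ and
$\delta=1(T\le T')$. The failure time $T$ and censoring time $T'$ are
independent given $Z$. Their conditional cumulative hazards are $\bar A$ and
$\bar A_c$, and $\bar A$ is continuous. Put
\[
Y(t)=1(X\ge t),\quad N(t)=\delta 1(X\le t),\quad
\Lambda(t)=\int_0^tY(u)\bar A(du,Z),\quad M=N-\Lambda .
\]
Define $N_c$ and $M_c$ in the same way from $1-\delta$ and $\bar A_c$. Let
$\tau=\sup\{t:EY(t)>0\}$. Time integrals without limits are over $[0,\tau]$.
Let $Q$ and $Q_c$ be the subdistributions of $(X,Z)$ on $\{\delta=1\}$ and
$\{\delta=0\}$.

Let $\mathcal C\subset L_2^0(P)$ be the closed span of the centered functions
of $Z$ and the integrals $\int h(t,Z)M_c(dt)$, $h\in L_2(Q_c)$. By the
covariance formula for counting process martingales \cite[Chapter II]{abgk},
\[
I(h)=\int h(t,Z)M(dt)
\]
is an isometry of $L_2(Q)$ into $L_2^0(P)$ whose range is orthogonal to
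$\mathcal C$. The following decomposition is from
\cite[Proposition 3.1]{new}. We include a proof because our censoring
distribution may have atoms.

\begin{lem}\label{dec}
We have $L_2^0(P)=I(L_2(Q))\oplus\mathcal C$. The first component of
$b\in L_2^0(P)$ is $I(R_1b)$, where
$R_1b(t,z)=b(t,1,z)-E[b\mid X\ge t,Z=z]$.
\end{lem}

\begin{proof}
Let $m(t)=E[bY(t)\mid Z]$. For bounded $h$,
\begin{equation}\label{bI}
E[bI(h)]=E[b\,\delta h(X,Z)]-E\int h(t,Z)m(t)\bar A(dt,Z)=\int h\,R_1b\,dQ .
\end{equation}
This identifies the projection of $b$ on the closed space $I(L_2(Q))$.
Suppose now that $b$ is orthogonal to both summands. Then $m(0)=0$ and
$E[b\,(M+M_c)(t-)\mid Z]=0$. Since $(N+N_c)(t-)=1-Y(t)$, this gives
$m(t)=-\int_{[0,t)}m\,d(\bar A+\bar A_c)$. By Gronwall's inequality $m(t)=0$
where $P(X\ge t\mid Z)>0$, and elsewhere $m(t)=0$ trivially. The first equality
in \eqref{bI} and its analogue for $M_c$ now give $b\delta=b(1-\delta)=0$.
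\end{proof}

\subsection{Assumptions and notation}

From Conditions 2.1--2.3 of \cite{d} we keep only what the proof uses.

\begin{con}\label{c21}
The model \eqref{model} holds at $(\theta_0,\Gamma_0)$. Here $\theta_0$ lies
in an open set $\Theta\subset\mathbb R^d$, and $\Gamma_0$ is continuous and
increasing with $\Gamma_0(0)=0$. The hazard $\alpha$ is positive, and
$\ell=\log\alpha$ has continuous derivatives $\ell'$ in $x$ and $\dot\ell$ in
$\theta$.
\end{con}

Unless stated otherwise, functions of $(x,\theta,z)$ are evaluated at
$(\Gamma_0(t),\theta_0,z)$. Let $\nu=EN$, and for a function $k(t,z)$ set
\[
s(t)=E[Y(t)\alpha],\qquad e[k](t)=E[Y(t)k(t,Z)\alpha]/s(t).
\]
Then $d\nu=s\,d\Gamma_0$, and $e[k](t)=E[k(X,Z)\mid X=t,\delta=1]$. We write
$\var$ and $\cov$ for the corresponding conditional variance and covariance.
Since $\alpha$ is positive and continuous in $x$, the function $s$ is bounded
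away from zero on $[0,t]$ for each $t<\tau$. Define
\begin{gather*}
a=e[\ell']/s,\qquad \cP(u,t)=\exp\Big(-\int_u^ta\,d\nu\Big),\qquad
dB=\var[\ell']\,d\nu,\\
Jh(t)=\int_0^t\cP(u,t)h(u)\frac{\nu(du)}{s(u)},\qquad
K(t,t')=\int_0^{t\wedge t'}\cP(u,t)\cP(u,t')\frac{\nu(du)}{s(u)^2}.
\end{gather*}

\begin{con}\label{c22}
These quantities are well defined, that is, $e[\ell'^2]<\infty$ a.e.\ and
$\int_0^t|a|\,d\nu<\infty$ for $t<\tau$. Moreover,
$\kappa=\int K(t,t)B(dt)<\infty$.
\end{con}

This is Condition 2.3 of \cite{d}, with $\kappa$ as in \cite[(2.5)]{d0}. The
function denoted there by $D[f]$ is $-Je[f]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|Jh(t)|^2\le K(t,t)\int h^2d\nu .
\end{equation}

The score for $\theta$ is $I(\dot\ell)$. The scores for the censoring and
covariate distributions span $\mathcal C$. The scores for $\Gamma$ form the
set $I(G)$, where
\[
G=\Big\{g+\ell'\int_0^{\,\cdot}g\,d\Gamma_0:\ g\text{ is locally
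$\Gamma_0$-integrable on }[0,\tau)\Big\}\cap L_2(Q).
\]
The nuisance tangent space $\dot\cP_\eta$ is the closure of
$I(G)+\mathcal C$.

\subsection{Information bound}

For $f\in L_2(Q)$ and $\phi\in L_2(B)$, put
\begin{gather}
\rho=\cov[f,\ell']-\phi\,\var[\ell'],\qquad
q(t)=\int_t^\tau\cP(t,u)\rho(u)\nu(du),\nonumber\\
W_f=f-e[f]-(\ell'-e[\ell'])\phi-q/s .\label{W}
\end{gather}
We choose $\phi$ to solve the Fredholm equation
\begin{equation}\label{fred}
\phi(t)=Je[f](t)+\int K(t,u)\rho(u)\nu(du),
\end{equation}
and set $U(f)=I(W_f)$. Vector-valued $f$ are treated componentwise.

\begin{prop}\label{p21}
Under Conditions \ref{c21} and \ref{c22}, equation \eqref{fred} has exactly
one solution in $L_2(B)$ for each $f\in L_2(Q)$. Furthermore,
\begin{itemize}
\item[(i)] $U(f)\perp\dot\cP_\eta$;
\item[(ii)] the projection of $b\in L_2^0(P)$ on $\dot\cP_\eta^\perp$ is
$U(R_1b)$;
\item[(iii)] $\dot\cP_\eta^\perp=\{U(f):f\in L_2(Q)\}$.
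\end{itemize}
\end{prop}

\begin{proof}
Write $L_2(Q)=H_0\oplus H_1$, where $H_0=L_2(\nu)$ consists of the functions
of $t$ alone and $H_1=\{w:e[w]=0\}$. By \eqref{CS}, the operator
\[
S:H_0\to H_1,\qquad Sh=(\ell'-e[\ell'])Jh,
\]
has norm at most $\sqrt\kappa$.

\emph{$G$ is the graph of $S$.} Let $g+\ell'\psi\in G$, with
$\psi=\int_0^\cdot g\,d\Gamma_0$. Its component in $H_0$ is
$h=g+e[\ell']\psi$. Hence $d\psi=(h-e[\ell']\psi)\,d\Gamma_0$ and $\psi(0)=0$.
The only solution of this linear equation is $\psi=Jh$, so
$g+\ell'\psi=h+Sh$. Conversely, any $h\in H_0$ arises from
$g=h-e[\ell']Jh$. Thus $G=\{h+Sh:h\in H_0\}$. It follows that $G$ is closed,
and that for $k\in H_0$ and $w\in H_1$,
\begin{equation}\label{perp}
k+w\perp G\quad\Longleftrightarrow\quad k=-S^*w .
\end{equation}

\emph{The adjoint.} We have
$\langle Sh,w\rangle=\int Jh\,\cov[w,\ell']\,d\nu$, so Fubini's theorem gives
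\[
S^*w(t)=\frac1{s(t)}\int_t^\tau\cP(t,u)\cov[w,\ell'](u)\nu(du),\qquad
JS^*w=\int K(\cdot,u)\cov[w,\ell'](u)\nu(du).
\]
Both interchanges are justified by \eqref{CS} and the bound
$\int K(u,u)^{1/2}|\cov[w,\ell']|\,d\nu\le\sqrt\kappa\,\|w\|$. For
$\phi\in L_2(B)$ let $w_\phi=f-e[f]-(\ell'-e[\ell'])\phi\in H_1$. Since
$\cov[w_\phi,\ell']=\rho$, formulas \eqref{W} and \eqref{fred} read
\begin{equation}\label{short}
W_f=w_\phi-S^*w_\phi,\qquad \phi=J(e[f]+S^*w_\phi).
\end{equation}

\emph{The projection.} For $h\in H_0$ we have $f-(h+Sh)=(e[f]-h)+w_{Jh}$. By
\eqref{perp}, $h+Sh$ is the projection of $f$ on $G$ if and only if
\begin{equation}\label{normal}
h=e[f]+S^*w_{Jh}.
\end{equation}
So \eqref{normal} has exactly one solution. By \eqref{short}, the maps
$h\mapsto Jh$ and $\phi\mapsto e[f]+S^*w_\phi$ are inverse bijections between
the solutions of \eqref{normal} and those of \eqref{fred}. Hence \eqref{fred}
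has exactly one solution, and $W_f=f-(h+Sh)$ is the projection of $f$ on
$G^\perp$. By Lemma \ref{dec}, $\dot\cP_\eta^\perp=I(G^\perp)$, and
(i)--(iii) follow.
\end{proof}

From now on $\phi$ is the solution of \eqref{fred}. The two terms of $W_f$ in
\eqref{short} are orthogonal, so the covariance matrix of $U(f)$ is
\[
\Sigma_0=\int\var[f-\ell'\phi]\,d\nu+\int qq^Ts^{-2}\,d\nu .
\]
Suppose that $\dot\ell\in L_2(Q)$. Subtracting from $\dot\ell$ the element
$e[\dot\ell]+Se[\dot\ell]$ of $G$ leaves an element of $H_1$ and does not
change the inner product with $W_f$. Therefore
\begin{equation}\label{V}
V:=\int W_f\dot\ell^TdQ
=\int\cov\big[f-\ell'\phi,\ \dot\ell-\ell'Je[\dot\ell]\big]\,d\nu .
\end{equation}
For $f=\dot\ell$, the variable $U(f)$ is the efficient score and $V=\Sigma_0$
is the efficient information.

\section{Examples}

\begin{ex}
Proportional hazards. Here $\ell'=0$, so $S=0$ and $G=H_0$. We recover the
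formula $W_f=f-e[f]$ of \cite[Proposition 3.2]{new}.
\end{ex}

\begin{ex}\label{atom}
A study with a fixed end. Suppose that $EY(\tau)>0$ and that $\ell$, $\ell'$
and $f$ are bounded functions of $(t,z)$, $t\le\tau$. Then $s$ and $1/s$ are
bounded, and hence so are $\cP$ and $K$. Condition \ref{c22} therefore holds.
By \eqref{CS}, $\phi=Jh$ is bounded, and so $\rho$, $q$ and $W_f$ are bounded
too. This is the setting of the next two sections.
\end{ex}

\section{Estimation}

Let $\Pn$ denote the average over an iid sample of size $n$. Let $\Theta_n$
be the ball of radius $\epsilon_n$ about $\theta_0$, where $\epsilon_n\to0$
and $\sqrt n\epsilon_n\to\infty$, and put
\[
r_n=r_n(\theta)=n^{-1/2}+|\theta-\theta_0| .
\]
\emph{All $O_P$ and $o_P$ symbols are uniform in $\theta\in\Theta_n$}, and
refer to outer probability where necessary. On $[0,\tau]$ we use the supremum
norm $\|\cdot\|_\infty$ and the norm $\|\cdot\|_v$, the supremum norm plus the
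total variation. For a nonrandom function $\xi$, write
\[
\xi_{n\theta}\tov\xi\quad\text{if}\quad
\|\xi_{n\theta}-\xi\|_\infty=o_P(1)\ \text{ and }\ \|\xi_{n\theta}\|_v=O_P(1).
\]
We are given an $\mathbb R^d$-valued function $f(x,\theta,z)$, a nonnegative
right-continuous estimator $\Gamma_{n\theta}$ with $\Gamma_{n\theta}(0-)=0$,
and an estimator $\phi_{n\theta}$ of $\phi$.

\begin{con}\label{c41}
(i) $P(T'=\tau)>0$. (ii) $\|\Gamma_{n\theta}\|_v=O_P(1)$ and
$\|\Gamma_{n\theta}-\Gamma_0\|_\infty=O_P(r_n)$.
\end{con}

\begin{con}\label{c42}
For $x$ in any bounded interval and $\theta$ in a neighborhood of $\theta_0$,
the functions $\ell,\ell',\dot\ell$ and $f$ are bounded and Lipschitz in
$(x,\theta)$, uniformly in $z$.
\end{con}

\begin{con}\label{c43}
(i) $V$ is nonsingular. (ii) $\phi_{n\theta}\tov\phi$.
\end{con}

The assumptions of \cite{d} imply these. Her Condition 4.1 gives ours by the
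triangle inequality, and her Condition 4.3 contains ours. Her Conditions
2.1(ii) and 4.2 give our Condition \ref{c42}, because her envelope functions
are bounded on bounded intervals. Condition \ref{c41}(ii) forces
$\Gamma_0(\tau)<\infty$. Together with (i) this gives $EY(\tau)>0$, so
Example \ref{atom} applies.

A hat denotes a sample version: $E$ is replaced by $\Pn$, $\nu$ by
$\hat\nu=\Pn N$, and $(\Gamma_0,\theta_0,\phi)$ by
$(\Gamma_{n\theta},\theta,\phi_{n\theta})$. For instance,
$\hat\alpha=\alpha(\Gamma_{n\theta}(t),\theta,Z)$,
$\hat s=\Pn[Y\hat\alpha]$, $\hat a=\hat e[\ell']/\hat s$, and
\begin{gather}
\hat\cP(t,u)=\exp\Big(-\int_{(t,u]}\hat a\,d\hat\nu\Big),\qquad
\hat q(t)=\int_{(t,\tau]}\hat\cP(t,u)\hat\rho(u)\hat\nu(du),\nonumber\\
\hat W=\hat f-\hat\ell'\phi_{n\theta}-\hat g,\qquad
\hat g=\hat e[f]-\hat e[\ell']\phi_{n\theta}+\hat q/\hat s .\label{What}
\end{gather}
Let $V_n(\theta)$ be the sample version of the right side of \eqref{V}. The
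estimating function is
\[
U_n(\theta)=\Pn\int\hat W\,(dN-Y\hat\alpha\,d\Gamma_{n\theta}).
\]
Other endpoint conventions in $\hat\cP$ and $\hat q$ change $\hat W$ and $U_n$
only by $O_P(1/n)$.

\begin{prop}\label{p41}
Under Conditions \ref{c21} and \ref{c41}--\ref{c43},
\begin{equation}\label{exp}
U_n(\theta)=\Pn U(f)-V(\theta-\theta_0)+o_P(r_n).
\end{equation}
There is a sequence $\hat\theta$ which lies in $\Theta_n$ with probability
tending to one and satisfies $U_n(\hat\theta)=o_P(n^{-1/2})$. For every such
sequence,
\begin{equation}\label{lim}
\sqrt n(\hat\theta-\theta_0)=V^{-1}\sqrt n\,\Pn U(f)+o_P(1)
\ \Rightarrow\ \mathcal N\big(0,\,V^{-1}\Sigma_0(V^{-1})^T\big).
\end{equation}
\end{prop}

\begin{prop}\label{p42}
Under the same conditions, let $\tilde\theta=\theta_0+O_P(n^{-1/2})$. Then
\eqref{lim} holds for the one-step estimator
$\hat\theta=\tilde\theta+V_n(\tilde\theta)^{-1}U_n(\tilde\theta)$.
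\end{prop}

For $f=\dot\ell$ the influence function in \eqref{lim} is
$\Sigma_0^{-1}U(\dot\ell)$, so both estimators are efficient.

\section{Proof of Propositions 4.1 and 4.2}

\subsection{Two auxiliary lemmas}

The first lemma says that the sample versions are consistent. We need no rates
for them.

\begin{lem}\label{cons}
The functions $\hat s,\hat a,\hat\rho,\hat q,\hat g$ converge in the sense
$\tov$ to their population versions. Also $\sup_{t,z}|\hat W-W_f|=o_P(1)$ and
$V_n(\theta)=V+o_P(1)$.
\end{lem}

\begin{proof}
An average of iid processes with uniformly bounded $\|\cdot\|_v$ converges
uniformly to its mean. This is the Glivenko--Cantelli argument, applied to
their increasing and decreasing parts. It has two consequences.

(a) If $k(x,\theta,z)$ is bounded and Lipschitz as in Condition \ref{c42},
then $\Pn[Y\hat k]\tov E[Yk]$. Indeed, the variation is
$O(1+\|\Gamma_{n\theta}\|_v)$, and replacing $\hat k$ by $k$ costs $O_P(r_n)$.

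(b) If $\xi$ is bounded and $\|\xi_{n\theta}-\xi\|_\infty=o_P(1)$, then
$\int_0^\cdot\xi_{n\theta}\,d\hat\nu\tov\int_0^\cdot\xi\,d\nu$.

Convergence in the sense $\tov$ is preserved by sums, products, exponentials
and division by $\hat s$. Since $\hat\cP(t,u)=\hat\cP(0,u)/\hat\cP(0,t)$,
the five functions and $V_n$ are built from $\phi_{n\theta}$ and averages of
type (a) by these operations and (b). The claim about $\hat W$ then follows from
\eqref{What}.
\end{proof}

The second lemma allows us to replace an estimated weight by its limit in an
integral against the true martingale. Such integrals are taken pathwise. We
use two textbook facts \cite[Example 19.11 and Theorem 19.5]{vdv}. For a finite
measure $\nu$, the set $\{\xi:\|\xi\|_v\le c\}$ is covered by
$\exp O(1/\epsilon)$ brackets of $L_2(\nu)$-size $\epsilon$. A class of
functions with $L_2(P)$-bracketing numbers of this order is Donsker, so its
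empirical process is asymptotically equicontinuous in $L_2(P)$.

\begin{lem}\label{equi}
Let $w(y,t,z)$ be measurable. For $y$ in a set $\Xi\subset\mathbb R^p$, let it
be bounded and Lipschitz in $y$, uniformly in $(t,z)$. Suppose that
$\xi_{n\theta}\tov\xi_0$, and that these functions take values in $\Xi$ with
probability tending to one. Then
\[
\Pn\int\big[w(\xi_{n\theta}(t),t,Z)-w(\xi_0(t),t,Z)\big]M(dt)=o_P(n^{-1/2}).
\]
\end{lem}

\begin{proof}
Let $L$ be the Lipschitz constant. For a nonrandom $\Xi$-valued function
$\xi$, the variable $m_\xi=\int w(\xi(t),t,Z)M(dt)$ has mean zero, and
$\|m_\xi-m_{\xi_0}\|_{L_2(P)}\le L\|\xi-\xi_0\|_\infty$ by the isometry. So it
suffices to show that $\{m_\xi:\|\xi\|_v\le c\}$ is Donsker for every $c$. If
$\xi$ and $\xi'$ lie in the same coordinatewise bracket $[\xi^-,\xi^+]$ of
$L_2(\nu)$-size $\epsilon$, then
\[
|m_\xi-m_{\xi'}|\le L\int|\xi^+-\xi^-|\,d(N+\Lambda).
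\]
The right side has $L_2(P)$-norm $O(\epsilon)$, because $N$ has at most one
jump, $EN=\nu$, and $d\Lambda/d\nu=Y\alpha/s$ is bounded. The class therefore
has bracketing numbers $\exp O(1/\epsilon)$.
\end{proof}

\subsection{Proof of the propositions}

Put $\Delta=\Gamma_{n\theta}-\Gamma_0$. Then
\[
dN-Y\hat\alpha\,d\Gamma_{n\theta}
=dM-Y(\hat\alpha-\alpha)\,d\Gamma_0-Y\hat\alpha\,d\Delta ,
\]
and \eqref{What} gives $\Pn[Y\hat\alpha\hat W]=-\hat q$. Hence we have the
exact identity
\begin{equation}\label{id}
U_n(\theta)=\Pn\int\hat W\,dM
-\int\Pn\big[Y\hat W(\hat\alpha-\alpha)\big]\,d\Gamma_0+\int\hat q\,d\Delta .
\end{equation}
In the last two terms, $\Delta$ will have the same bounded coefficient, namely
\[
\beta:=e[W_f\ell']=\rho-aq ,
\]
where the equality comes from \eqref{W}.

\emph{First term.} By \eqref{What}, $\hat W(t,z)$ is a Lipschitz function of
$(\Gamma_{n\theta}(t),\theta,\phi_{n\theta}(t),\hat g(t))$ on a bounded set,
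uniformly in $z$. Lemmas \ref{cons} and \ref{equi} give
\begin{equation}\label{t1}
\Pn\int\hat W\,dM=\Pn U(f)+o_P(n^{-1/2}).
\end{equation}

\emph{Second term.} By Condition \ref{c42}, uniformly in $(t,z)$,
\[
\hat\alpha-\alpha=\alpha\,[\dot\ell^T(\theta-\theta_0)+\ell'\Delta]+O_P(r_n^2).
\]
This is $O_P(r_n)$, so replacing $\hat W$ by $W_f$ costs $o_P(r_n)$. The
averages $\Pn[Y\alpha W_f\dot\ell^T]$ and $\Pn[Y\alpha W_f\ell']$ have bounded
summands and do not involve $\theta$. They therefore converge in probability to
their means in $L_1(\Gamma_0)$. Since $s\,d\Gamma_0=d\nu$, we get
\begin{equation}\label{t2}
\int\Pn\big[Y\hat W(\hat\alpha-\alpha)\big]\,d\Gamma_0
=V(\theta-\theta_0)+\int\beta\Delta\,d\nu+o_P(r_n).
\end{equation}

\emph{Third term.} The step function $\hat q$ vanishes at $\tau$. It jumps
only at the observed failure times, which are almost surely distinct. At such a
time $t$,
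\[
\hat q(t-)=e^{-\hat a(t)/n}\,[\hat q(t)+\hat\rho(t)/n].
\]
By Lemma \ref{cons}, it follows that $n[\hat q(t-)-\hat q(t)]=\beta(t)+o_P(1)$,
uniformly over these times. Summation by parts gives
\[
\int\hat q\,d\Delta=\sum_t[\hat q(t-)-\hat q(t)]\,\Delta(t-)
=\int\beta(t)\Delta(t-)\,\hat\nu(dt)+o_P(r_n).
\]
Now $d\hat\nu=\Pn\,dM+\Pn[Y\alpha]\,d\Gamma_0$. The first part contributes
$o_P(n^{-1/2})$, by Lemma \ref{equi} with $w=\beta(t)y$ and
$\xi_{n\theta}(t)=\Delta(t-)$. In the second part, $\Pn[Y\alpha]\to s$
uniformly and $\Gamma_0$ is continuous. Hence
\begin{equation}\label{t3}
\int\hat q\,d\Delta=\int\beta\Delta\,d\nu+o_P(r_n).
\end{equation}

Insert \eqref{t1}--\eqref{t3} in \eqref{id}. The two integrals
$\int\beta\Delta\,d\nu$ cancel, and \eqref{exp} is proved.

By the central limit theorem,
$\sqrt n\,\Pn U(f)\Rightarrow\mathcal N(0,\Sigma_0)$. So the point
$\theta_0+V^{-1}\Pn U(f)$ lies in $\Theta_n$ with probability tending to one,
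and by \eqref{exp} it solves $U_n=o_P(n^{-1/2})$. For any solution
$\hat\theta\in\Theta_n$, \eqref{exp} gives
$|\hat\theta-\theta_0|\le O_P(n^{-1/2})+o_P(1)|\hat\theta-\theta_0|$. Thus
$r_n(\hat\theta)=O_P(n^{-1/2})$, and \eqref{exp} becomes \eqref{lim}. This
proves Proposition \ref{p41}.

Finally, \eqref{exp} and Lemma \ref{cons} give
\[
V_n(\tilde\theta)^{-1}U_n(\tilde\theta)
=V^{-1}\Pn U(f)-(\tilde\theta-\theta_0)+o_P(n^{-1/2}),
\]
which proves Proposition \ref{p42}.\qed

\subsection{Verification of Condition 4.3(ii)}

The propositions assume that an estimator $\phi_{n\theta}$ is available. In
\cite{d} the sample Fredholm equation is shown to supply one, by way of an
explicit formula for its resolvent. Positivity of the kernel is enough for this.

Assume Conditions \ref{c21}, \ref{c41} and \ref{c42}, and take $f$ scalar.
Let $F_n(\psi)$ be the sample version of the right side of \eqref{fred}, with
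a bounded function $\psi$ in place of $\phi$. The integrals defining $\hat J$
and $\hat K$ are over closed intervals. By Fubini's theorem,
\[
F_n(\psi)=\hat J\big(\hat e[f]+(\hat q+\hat\rho/n)/\hat s\big),
\]
where $\hat\rho$ and $\hat q$ are computed from $\psi$. Facts (a) and (b) in
the proof of Lemma \ref{cons} therefore give
\begin{equation}\label{Fn}
\|F_n(\phi)-\phi\|_\infty=o_P(1),\qquad
\|F_n(\psi)\|_v\le O_P(1)(1+\|\psi\|_\infty)\quad\text{uniformly in }\psi .
\end{equation}
We have $F_n(\psi)=F_n(0)-\mathcal K\psi$, where
$\mathcal K\psi=\int\hat K(\cdot,u)\psi(u)\hat B(du)$. Since $\hat K$ is a
Gram kernel, $\int\psi\,\mathcal K\psi\,d\hat B\ge0$. Hence
$\|\psi\|\le\|\psi+\mathcal K\psi\|$ in $L_2(\hat B)$. Bounding
$\mathcal K\psi$ by the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{stab}
\|\psi\|_\infty\le\big(1+\hat B(\tau)\sup\hat K\big)\,
\|\psi+\mathcal K\psi\|_\infty ,
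\end{equation}
and the factor in parentheses is $O_P(1)$. The map
$\psi\mapsto\psi+\mathcal K\psi$ is thus injective, and it is bijective
because $\mathcal K$ has finite rank. So the equation $\psi=F_n(\psi)$ has a
unique solution $\phi_{n\theta}$. For $\psi=\phi_{n\theta}-\phi$ we have
$\psi+\mathcal K\psi=F_n(\phi)-\phi$. Now \eqref{Fn} and \eqref{stab} yield
$\phi_{n\theta}\tov\phi$.

\begin{thebibliography}{99}

\bibitem{abgk} Andersen, P.K., Borgan, \O., Gill, R.D. and Keiding, N. (1993).
\emph{Statistical Models Based on Counting Processes}. Springer.

\bibitem{cox} Cox, D.R. (1972). Regression models and life-tables.
\emph{J. Roy. Statist. Soc. B} \textbf{34}, 187--220.

\bibitem{d0} Dabrowska, D.M. (2005). Estimation in a class of semiparametric
transformation models. arXiv:math/0511506.

\bibitem{d} Dabrowska, D.M. (2006). Information bounds and efficient
estimation in a class of censored transformation models. arXiv:math/0608088.

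\bibitem{klf} Kosorok, M.R., Lee, B.L. and Fine, J.P. (2004). Robust inference
for univariate proportional hazards frailty regression models.
\emph{Ann. Statist.} \textbf{32}, 1448--1491.

\bibitem{mao} Mao, L. (2018). A unified approach to calculation of information
operators in semiparametric models. arXiv:1810.06138.

\bibitem{mrv} Murphy, S.A., Rossini, A.J. and van der Vaart, A.W. (1997).
Maximum likelihood estimation in the proportional odds model.
\emph{J. Amer. Statist. Assoc.} \textbf{92}, 968--976.

\bibitem{new} Nan, B., Emond, M.J. and Wellner, J.A. (2004). Information
bounds for Cox regression models with missing data.
\emph{Ann. Statist.} \textbf{32}, 723--753.

\bibitem{nky} Nan, B., Kalbfleisch, J.D. and Yu, M. (2009). Asymptotic theory
for the semiparametric accelerated failure time model with missing data.
\emph{Ann. Statist.} \textbf{37}, 2351--2376.

\bibitem{vn} von Neumann, J. (1932). \"Uber adjungierte Funktionaloperatoren.
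\emph{Ann. of Math.} \textbf{33}, 294--310.

\bibitem{sv} Slud, E.V. and Vonta, F. (2005). Efficient semiparametric
estimators via modified profile likelihood.
\emph{J. Statist. Plann. Inference} \textbf{129}, 339--367.

\bibitem{vdv} van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}.
Cambridge University Press.

\bibitem{zl} Zeng, D. and Lin, D.Y. (2006). Efficient estimation of
semiparametric transformation models for counting processes.
\emph{Biometrika} \textbf{93}, 627--640.

\end{thebibliography}
\end{document}
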